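# Dynamical scaling alone fixes the tails and the critical singularity of diffusion in random chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anomalous scaling has been argued to imply a specific decay of the scaling function and a power-law singularity of the scaled cumulant generating function. We prove this for unbiased diffusion on chains with independent, identically distributed barriers, traps and dead ends. Apart from a microscopic cutoff, the only hypothesis is that the rescaled displacement has a nonzero limit in law. Extensivity of the cumulant generator, the Fisher relation and the power-law prefactor all follow. One eigenvalue fixes both the rate of decay and the amplitude of the singularity. One asymptotic formula gives the averaged propagator throughout the range between typical and ballistic displacements.

---

At a critical point the rescaled order parameter has a non-Gaussian distribution, whose far tails are believed to encode the singularity of the free energy [1]. Anomalous diffusion offers a dynamical counterpart, with time in the role of volume. The probability of a displacement $x$ takes the form $p(x,t)\approx t^{-\nu}f(x/t^\nu)$. In many systems $f(z)$ decays like $e^{-c|z|^{\delta+1}}$, with $\delta$ given by the Fisher relation $\delta=\nu/(1-\nu)$ [2,3].

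Stella, Chechkin and Teza [4] proposed a general explanation in terms of the generating function and the scaled cumulant generating function (SCGF),

$$G(\lambda,t)=\sum_x e^{\lambda x}p(x,t),\qquad \varepsilon(\lambda)=\lim_{t\to\infty}\frac1t\log G(\lambda,t).\tag{1}$$

They inserted the scaling form into $G$ and assumed that $\log G$ is extensive in time. This gave the Fisher relation and $\varepsilon\propto|\lambda|^{1/\nu}$. Requiring that $\log G$ contain no term in $\log t$ gave a prefactor $|z|^{(\delta-1)/2}$ in $f$. They confirmed these predictions exactly for continuous time random walks (CTRW). Later work treated position-dependent diffusivities [5], related the amplitudes of the tail and of the singularity [6], and tested that relation in equilibrium simulations [7].

The general argument remains heuristic. Scaling describes displacements of order $t^\nu$, while $\varepsilon$ is governed by displacements of order $t$, and the two limits need not commute. The prefactor is delicate too. For the planar Ising magnetization, whose leading tail is known rigorously [8], it depends on the shape of the observation window [9].

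Quenched disorder is a demanding test, because the walker returns to the same obstacles many times and the renewal structure of the CTRW is lost. For the one-dimensional trap model, Bertin and Bouchaud obtained a tail of the above form by an approximation scheme [10]. The published rigorous estimates are upper and lower bounds with unmatched constants in the exponential [11]. Scaling limits are known for much more general traps [12], but convergence in law carries no information on large deviations by itself.

In this letter we prove that, in a general independent random chain, convergence in law implies all the predictions of Ref. [4] for unbiased diffusion. We make no assumption on the tails of the disorder, on the shape of $f$, or on the existence of $\varepsilon$. We also obtain the constant term of $\log G$ and the propagator for all $t^\nu\ll|x|\ll t$. To our knowledge, this is the first proof of these implications from the scaling hypothesis.

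We start by defining the medium. The bond $(x-1,x)$ of the integer lattice has a resistance $r_x$, and the site $x$ has a memory function

$$\Phi_x(s)=\tau_x s+\int_{(0,\infty)}\frac{s}{s+\xi}\,\mu_x(d\xi).\tag{2}$$

Here $\tau_x\ge0$, and $\mu_x$ is any positive measure for which the integral is finite. Such functions are called complete Bernstein functions [13]. Let $g_x=1/r_x+1/r_{x+1}$. At $x$ the walker waits for a time with Laplace transform $g_x/[g_x+\Phi_x(s)]$. It then crosses one of the two adjacent bonds, with probability inversely proportional to its resistance.

The choice $\Phi_x=s^\alpha$ with constant $r_x$ is the unbiased CTRW of Ref. [4], and $\Phi_x=\tau_xs$ describes traps and barriers. Any recurrent reversible dead end attached at $x$, such as the tooth of a comb or a dangling cluster, also gives a function of the form (2). In that case we follow the projection of the walker on the chain.

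The $r_x$ are independent and identically distributed (i.i.d.), so are the $\Phi_x$, and the two families are independent. The cutoff is that, for some constant $\kappa>0$,

$$r_x\ge\kappa,\qquad \Phi_x(s)\ge\kappa s^\kappa\quad(s\ge1).\tag{3}$$

The walker $X_t$ starts at the origin, and $p(x,t)$ is its distribution averaged over the disorder. Brackets denote averages, and $\sim$ means that the ratio tends to one.

**Theorem.** *Suppose that for some $0<\nu<1$ the disorder-averaged law of $X_t/t^\nu$ converges to that of a variable $Z$ which is not identically zero. Put $\delta=\nu/(1-\nu)$ and $\psi=(\delta-1)/2$. There are constants $E_0,w_0>0$ with the following properties.*

*(i) $Z$ has a density $f$, and $t^\nu p(x,t)\to f(z)$ whenever $t\to\infty$ and $x/t^\nu\to z\neq0$. As $|z|\to\infty$,*

$$f(z)\sim f_\infty|z|^\psi e^{-c|z|^{\delta+1}},\qquad c=(1-\nu)\nu^\delta E_0^{\delta+1},\qquad f_\infty=\frac{w_0E_0(\nu E_0)^\psi}{2\sqrt{2\pi(1-\nu)}}.\tag{4}$$

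*(ii) The SCGF exists near $\lambda=0$ and is real analytic for small $\lambda\ne0$. As $\lambda\to0$,*

$$\varepsilon(\lambda)\sim(|\lambda|/E_0)^{1/\nu},\tag{5}$$

*and this relation may be differentiated twice. Whenever $\lambda\to0$ and $|\lambda|t^\nu\to\infty$,*

$$\log G(\lambda,t)=t\,\varepsilon(\lambda)+\log\frac{w_0}{2\nu}+o(1).\tag{6}$$

*(iii) Let $I(v)=\lambda v-\varepsilon(\lambda)$, with $v=\varepsilon'(\lambda)$, be the rate function near $v=0$. Then $I(v)\sim c|v|^{\delta+1}$. Whenever $|x|/t^\nu\to\infty$ and $x/t\to0$,*

$$p(x,t)\sim f_\infty\,t^{-\nu}\,|x/t^\nu|^{\psi}\,e^{-tI(x/t)}.\tag{7}$$

Thus $\varepsilon$ is singular at the origin unless $1/\nu$ is an even integer, and the tail of $f$ determines its amplitude as well as its exponent. Eliminating $E_0$ between Eqs. (4) and (5) gives the amplitude relation proposed in Ref. [6]. Equation (6) shows that the term in $\log t$ is indeed absent.

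The complete proof is in the Supplemental Material, and we outline it here. In Laplace space the chain is an electrical ladder [14]. Its averaged Green function is a matrix element of a power of a positive transfer operator $T(s)$, with largest eigenvalue $e^{-\gamma(s)}$. This kind of representation goes back to replica, transfer matrix and supersymmetric treatments of disordered chains [15].

The first new step is a compactness argument. Scaling and the concavity of $\Phi_x$ force the powers $T(s)^{s^{-\nu}}$ to have norm-convergent subsequences as $s\to0$, after a dilation. Every limit is of the form $e^{-H}$, where $H$ has discrete spectrum and a simple ground state. We need neither to identify $H$ nor to know that it is unique, because its ground state energy $E_0$ and weight $w_0$ are determined by the law of $Z$. The spectral gap then gives, for the Laplace transform in time,

$$\hat p(x,s)\sim\tfrac12w_0E_0\,s^{\nu-1}e^{-|x|\gamma(s)},\qquad\gamma(s)\sim E_0s^\nu.\tag{8}$$

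This holds as $s\to0$ and $|x|s^\nu\to\infty$, at any relative speed. The absence of a power of $x$ in Eq. (8) is the origin of the exponent $\psi$. The second step is a bound at complex $s$, valid for every function (2), which allows us to invert Eq. (8) uniformly. The SCGF turns out to be the inverse function of $\gamma$.

Let us now turn to examples. For the CTRW with $r_x=1$ one has $\nu=\alpha/2$ and $E_0=w_0=1$. Equation (6) then reproduces the factor $1/\alpha$ in the asymptotics of the Mittag-Leffler function found for $G$ in Ref. [4].

For the trap model with constant $r_x$ and $\mathrm{Prob}(\tau_x>u)=u^{-\alpha}$, where $u\ge1$ and $0<\alpha<1$, the averaged law of $X_t/t^{\alpha/(1+\alpha)}$ has a nonzero limit [16]. The theorem gives $\delta=\alpha$, in agreement with Ref. [10], and a singularity $|\lambda|^{1+1/\alpha}$ in the SCGF of the lattice model.

The theorem also reaches media in which dead ends and barriers compete. Take a comb with Brownian teeth of lengths $l_x$, so that $\Phi_x=s+\sqrt s\tanh(l_x\sqrt s)$. Let both $l_x$ and $r_x$ have tail $u^{-\alpha}$ for $u\ge1$, with $0<\alpha<1$. Section VIII below proves scaling with $\nu=\alpha/2$, so Eqs. (4)–(7) hold unconditionally for this model.

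Independence cannot simply be dropped. Take $r_x=1$ and $\Phi_x=s^\alpha/D$, with a single $D$ uniform in $(0,1)$ for the whole chain. Scaling holds with $\nu=\alpha/2$. Since $G$ increases with $D$, the SCGF is that of the CTRW with $D=1$. However,

$$f(z)=\int_0^1\frac{M_\nu(|z|/\sqrt D)}{2\sqrt D}\,dD,$$

where $M_\nu$ is the M-Wright function. The integral is dominated by $1-D=O(|z|^{-\delta-1})$, so the prefactor exponent is $\psi-\delta-1$. Scaling and extensivity alone therefore do not fix the prefactor. In an independent medium it is fixed by the spectral gap.

In summary, for unbiased diffusion in independent random chains, one weak limit implies the Fisher tail with its prefactor, the extensivity of $\log G$, and the singularity of the SCGF with its amplitude. Equation (7) joins the scaling and large deviation regimes, with no intermediate regime between them. Our results concern disorder averages in one dimension. They do not cover single samples, a bias, or the equilibrium conjecture of Ref. [1].

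---

# Supplemental Material

By reflection symmetry $p$ is even in $x$, so we take $x\ge1$ and $\lambda>0$. The positive constants $C$ and $c_0$ may change from line to line. Sections I and II do not use the scaling hypothesis.

## I. Transfer operator

Fix the medium and $s>0$. Let $\Pi_x$ be the probability of being at $x$ at an independent exponential time of rate $s$, and let $F_x=\sum_{y\ge x}\Pi_y$. Then $\langle\Pi_x\rangle=s\hat p(x,s)$. The expected number of visits to $x$ before that time is $(g_x+\Phi_x)U_x$, where $U_x=\Pi_x/\Phi_x$. Decomposing each visit according to the preceding jump gives

$$\Phi_xU_x-\delta_{x0}=\frac{U_{x-1}-U_x}{r_x}+\frac{U_{x+1}-U_x}{r_{x+1}}.$$

These are Kirchhoff's laws for a ladder with a unit current injected at $0$. For any $q>0$, the currents $\Pi_x$ are unchanged if the admittances and resistances are replaced by

$$m_x=\Phi_x(s)/q,\qquad\rho_x=qr_x.$$

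The jump chain is recurrent, so the walker visits finitely many sites in a finite time. We may therefore compute on a truncated chain and then remove the truncation.

Crossing a bond and then a site multiplies the vector (voltage, current) by

$$\begin{pmatrix}1&0\\m&1\end{pmatrix}\begin{pmatrix}1&\rho\\0&1\end{pmatrix}.$$

The product $W$ over a block has determinant one. Its entries are sums of ordered products in which $m$'s and $\rho$'s alternate. For example, $W_{11}=1+\sum_{i<k}m_i\rho_k+\cdots$ and $W_{12}=\sum_i\rho_i+\cdots$. If $\mathcal M$ and $\mathcal R$ are the sums of the $m$'s and $\rho$'s in the block, the terms of degree $n$ total at most $(\mathcal M+\mathcal R)^n/n!$. The block maps every positive admittance into the interval

$$\Big[\frac{W_{21}}{W_{11}},\frac{W_{22}}{W_{12}}\Big],\qquad\text{of length }\frac1{W_{11}W_{12}}\le\frac1{\mathcal R}.\tag{S1}$$

Hence the admittances $Y_x$ and $Y'_x$ of the half-ladders $(-\infty,x]$ and $[x,\infty)$ are well defined. Both include $m_x$.

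Let $W$ now be the product over the bonds $1,\dots,x$ and the sites $1,\dots,x-1$, and put $(V,J)^{\mathsf T}=W(1,Y_0)^{\mathsf T}$. By reciprocity, the voltage at $x$ equals the voltage at $0$ when the current is injected at $x$. That voltage is $1/(J+VY_x')$, so

$$\Pi_x=\frac{m_x}{J+VY'_x},\qquad F_x=\frac{Y'_x}{J+VY'_x}.\tag{S2}$$

On $L^2(0,\infty)$, with bilinear pairing $(g,h)=\int gh\,du$, let $Q=u$ and $P=-\partial_uu\,\partial_u$. With $u=|\phi|^2$, these are the nonnegative self-adjoint operators $|\phi|^2$ and $-\Delta/4$ on radial functions of $\phi\in\mathbb R^2$. For $e_Y(u)=e^{-Yu}$,

$$e^{-mQ}e_Y=e_{Y+m},\qquad e^{-\rho P}e_Y=\frac{e_{Y/(1+\rho Y)}}{1+\rho Y},\qquad(e_Y,e_{Y'})=\frac1{Y+Y'}.$$

A product $K$ of these operators, with associated matrix $W$, thus acts as $Ke_{Y_0}=V^{-1}e_{J/V}$. The voltage in Eq. (S2) is $(e_{Y'_x},Ke_{Y_0})$. Define

$$A=\langle e^{-mQ}\rangle,\qquad B=\langle e^{-\rho P}\rangle,\qquad K_j=e^{-m_jQ}e^{-\rho_jP}\cdots e^{-m_1Q}e^{-\rho_1P},$$

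$$h_j=\langle K_je_{Y_0}\rangle,\qquad h^Y_j=\langle Y_0K_je_{Y_0}\rangle,\qquad h^m_j=\langle m_0K_je_{Y_0}\rangle.$$

For $j\ge1$ these vectors are in $L^2$, by Lemma 1 below. For $x=2j+1+n$ with $n\ge0$, independence gives

$$\langle F_x\rangle=(h^Y_j,B(AB)^nh_j),\qquad\langle\Pi_x\rangle=(h^m_j,B(AB)^nh_j).\tag{S3}$$

Put $T=B^{1/2}AB^{1/2}$ and $e^{-\gamma(s)}=\|T\|$. Then $0\le T\le1$ and $\gamma$ is nondecreasing. A change of $q$ is a unitary dilation, so $\gamma$ does not depend on $q$.

By Eq. (3) and the concavity of $\Phi$, the variables $m$ and $\rho$ have deterministic lower bounds $m_*,\rho_*>0$. Bounding the radial trace by the trace on $L^2(\mathbb R^2)$ gives

$$\mathrm{Tr}\,T\le\mathrm{Tr}\,e^{-m_*Q}e^{-\rho_*P}\le\frac1{m_*\rho_*}.$$

So $T$ is compact, and

$$\gamma(s)\ge\log(\kappa^2s^\kappa)\qquad(s\ge1).\tag{S4}$$

## II. Bounds at complex frequency

**Lemma 1.** *Let $s=\sigma(1+i\omega)$ with $\sigma>0$ and $\omega\ge0$. Replace $q$ by $qe^{i\theta}$, with $0\le\theta\le\pi/4$. Put $\mathcal M_j=q^{-1}\sum_{k=1}^j\Phi_k(\sigma)$ and $\mathcal R_j=q\sum_{k=1}^jr_k$. Then Eq. (S3) for $\langle\Pi_x\rangle=s\hat p(x,s)$ still holds, $|Y_0|\ge|m_0|$, and*

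$$\|K_je_{Y_0}\|^2\le\frac1{\mathcal M_j+\mathcal R_j|Y_0|^2},\tag{S5}$$

$$\|B(AB)^n\|\le\exp\big[-n\cos\theta\;\gamma(\sigma+\sigma\omega\tan\theta)\big].\tag{S6}$$

*Proof.* Put $\beta=\sigma+\sigma\omega\tan\theta$. Direct calculation gives

$$\mathrm{Re}\frac{s}{s+\xi}+\tan\theta\;\mathrm{Im}\frac{s}{s+\xi}-\frac{\beta}{\beta+\xi}=\frac{\xi|s-\beta|^2}{|s+\xi|^2(\beta+\xi)}\ge0.$$

By Eq. (2), it follows that

$$\mathrm{Re}\big[e^{-i\theta}\Phi(s)\big]\ge\cos\theta\,\Phi(\beta)\ge\cos\theta\,\Phi(\sigma).\tag{S7}$$

Complete Bernstein functions are closed under sums, compositions and pointwise limits, and they satisfy $0\le\arg\Phi(s)\le\arg s$ [13]. The unscaled admittances are therefore of this class, and the formula for $\Pi_x$ in Eq. (S2) continues analytically to $\mathrm{Re}\,s>0$. Moreover $m_k$, $Y_k$ and $Y_k-m_k$ all have arguments in $[-\theta,\pi/2-\theta)$. This sector has opening $\pi/2$, so $|Y_0|\ge|m_0|$.

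Start from $(V_0,J_0)=(1,Y_0)$. One step gives

$$V_k=V_{k-1}(1+\rho_kY_{k-1}),\qquad J_k=J_{k-1}(1+m_k\rho_k+m_k/Y_{k-1}).$$

The terms added to $1$ have nonnegative real parts. Hence $|V_k|\ge1$ and $|J_k|\ge|Y_0|$. The power balance reads

$$\mathrm{Re}(J_j\bar V_j)=\mathrm{Re}\,Y_0+\sum_{k=1}^j\big(|V_k|^2\,\mathrm{Re}\,m_k+|J_{k-1}|^2\,\mathrm{Re}\,\rho_k\big)\ge\cos\theta\,(\mathcal M_j+\mathcal R_j|Y_0|^2).$$

Since $\|K_je_{Y_0}\|^2=1/[2\,\mathrm{Re}(J_j\bar V_j)]$, this proves Eq. (S5). It also justifies taking averages in Eq. (S3).

Let $A_0,B_0$ be the operators at the real frequency $\beta$ and the real value $q$, and put $a=\cos\theta$. By Eq. (S7) and Jensen's inequality, $|A|\le A_0^a$ as functions of $Q$, and $|B|\le B_0^a$ as functions of $P$. Thus $A=A_0^{a/2}OA_0^{a/2}$ and $B=B_0^{a/2}O'B_0^{a/2}$, with contractions $O$ and $O'$.

The Cordes inequality states that $\|S_1^aS_2^a\|\le\|S_1S_2\|^a$ for positive operators and $0\le a\le1$ [17]. It gives $\|A_0^{a/2}B_0^{a/2}\|\le e^{-a\gamma(\beta)/2}$. The product $B(AB)^n$ contains $2n$ such factors or their adjoints, which proves Eq. (S6). ∎

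## III. Consequences of the scaling hypothesis

The functions $\mathcal V_s(u)=-\log\langle e^{-u\Phi(s)}\rangle$ and $\mathcal W(u)=-\log\langle e^{-ur}\rangle$ are concave and increase from $0$ to $\infty$. We fix $q=q(s)$, and define a length $L(s)$, by

$$\mathcal V_s(1/q)=\mathcal W(q)=1/L(s).$$

Since $\Phi(s)\to0$ as $s\to0$, we have $q\to0$ and $L\to\infty$. At frequency $\sigma$ we write

$$\ell=\sigma^{-\nu},\qquad\chi_1(u)=-\ell\log\langle e^{-um}\rangle,\qquad\chi_2(u)=-\ell\log\langle e^{-u\rho}\rangle.$$

If $s\to0$ and $xs^\nu\to y>0$, scaling and dominated convergence give

$$\langle F_x\rangle\to\Psi(y):=\int_0^\infty e^{-t}\,\mathrm{Prob}(t^\nu Z\ge y)\,dt.\tag{S8}$$

Because $Z$ is symmetric and nonzero, $\Psi(y)>0$ for all $y$. Also $\Psi(\infty)=0$.

**Lemma 2.** *For $\sigma\le1$ we have $c_0\le\sigma^\nu L(\sigma)\le C$. Moreover, for $i=1,2$,*

$$\chi_i(u)\le Cu^\nu\quad(u\le1),\qquad\chi_i(u)\ge c_0u^\nu\quad(u\ge1).\tag{S9}$$

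*Proof.* Suppose that $\sigma^\nu L\to0$ along a sequence, and take $n=\lceil\ell\rceil$. By Eq. (S2),

$$1/F_{2n}\ge W_{11}\ge1+(m_1+\dots+m_n)(\rho_{n+1}+\dots+\rho_{2n}).$$

Each of the two sums $\Sigma$ satisfies $\langle e^{-\Sigma}\rangle=e^{-n/L}\to0$, so both diverge in probability. Then $\Psi(2)=0$, a contradiction.

Next take $j=\lceil L\rceil$, with $L\ge1$. A sum $\Sigma$ of $j$ consecutive $m$'s or $\rho$'s satisfies $e^{-2}\le\langle e^{-\Sigma}\rangle\le e^{-1}$. Hence

$$\mathrm{Prob}(\Sigma\le3)\ge e^{-2}-e^{-3},\qquad\mathrm{Prob}(\Sigma\ge\tfrac12)\ge1-e^{-1/2}.$$

By Eq. (S2),

$$1/F_j=W_{11}+W_{12}Y_0+(W_{21}+W_{22}Y_0)/Y'_j.$$

The entries of $W$ are at most $e^{\mathcal M+\mathcal R}$. Rayleigh's monotonicity gives $Y_0\le\mathcal M_-+1/\mathcal R_-$ and $1/Y_j'\le\mathcal R_++1/\mathcal M_+$, where the sums run over the adjacent blocks of length $j$. The six sums are independent. With probability bounded below, $\mathcal M,\mathcal R,\mathcal M_-,\mathcal R_+\le3$ and $\mathcal R_-,\mathcal M_+\ge1/2$. Thus $\langle F_j\rangle\ge c_0$. If $\sigma^\nu L\to\infty$ along a sequence, this gives $\Psi(y)\ge c_0$ for all $y$, again a contradiction. The bounds on $L$ follow.

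Now let $s'=us$ with $u\ge1$. Concavity gives $\Phi(s)\le\Phi(s')\le u\Phi(s)$, so $\mathcal V_s(\cdot)\le\mathcal V_{s'}(\cdot)\le\mathcal V_s(u\,\cdot)$. Writing $q'=q(s')$, we obtain $q\le q'\le uq$. Consequently

$$\mathcal V_s(u/q),\ \mathcal W(uq)\ \ge\ 1/L(s'),\qquad\mathcal V_{s'}\big(1/(uq')\big),\ \mathcal W(q'/u)\ \le\ 1/L(s).$$

The second pair, with $s'=\sigma$, gives the upper bound in Eq. (S9). The first pair, with $s=\sigma$, gives the lower bound for $1\le u\le1/\sigma$.

For $u>1/\sigma$, use $\Phi(\sigma)\ge\kappa\sigma$, $r\ge\kappa$ and $\sigma q(1)\le q(\sigma)\le q(1)$. These give $\chi_i(u)\ge c_0\ell\sigma u\ge c_0u^\nu$. ∎

For any fixed $\eta>0$ and all $j\ge\eta\ell$, Eq. (S9) implies

$$\langle1/\mathcal M_j\rangle=\int_0^\infty e^{-j\chi_1(u)/\ell}du\le C_\eta,\qquad\langle1/\mathcal R_j\rangle\le C_\eta.\tag{S10}$$

By Lemma 1, it follows that $\|h_j\|$ and $\|h_j^Y\|$ are bounded, and that

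$$\|h_j^m\|\le\langle\min(|m_0|,1)\rangle\,\langle\mathcal M_j^{-1/2}+\mathcal R_j^{-1/2}\rangle\le C_\eta\frac{|s|}{\sigma\ell}.$$

The last step uses $|\Phi(s)|\le|s|\Phi(\sigma)/\sigma$ and $\min(m,1)\le2(1-e^{-m})$ for $m>0$. With $x=2j+1+n$ and $j\ge\eta\ell$, we conclude that

$$|\hat p(x,\sigma+i\sigma\omega)|\le C_\eta\,\sigma^{\nu-1}\exp\big[-n\cos\theta\;\gamma(\sigma+\sigma|\omega|\tan\theta)\big].\tag{S11}$$

## IV. The limit operator

The $\chi_i$ are concave and locally bounded, so every sequence $\sigma\to0$ has a subsequence along which both converge. We call such a sequence *good*. By Eq. (S9), the limits $\bar\chi_i$ vanish at $0^+$ and are unbounded. They are therefore Laplace exponents of strictly increasing subordinators $\mathcal M(y)$ and $\mathcal R(y)$, which we take to be independent. Define, as a sum of quadratic forms,

$$H=\bar\chi_1(Q)+\bar\chi_2(P).$$

The form domain contains all the $e_Y$, so it is dense.

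**Lemma 3.** *Along a good sequence, let $j/\ell\to y>0$. Then $(AB)^j$ and $T^j$ converge in norm to $e^{-yH}$, which is compact and has a strictly positive kernel. The vectors $h_j$ and $h_j^Y$ converge in $L^2$ to positive functions $h(y)$ and $h^Y(y)$.*

*Proof.* Place a mass $m_k$ at $k/\ell$ and, in a second measure, a mass $\rho_k$ at $(k-\frac12)/\ell$. These measures have independent increments and converge in law to $d\mathcal M$ and $d\mathcal R$. By Skorokhod's representation we may assume almost sure vague convergence.

Almost surely the limits have no common atom and no atom at the endpoints of a given interval. Each ordered alternating sum in $W$ thus converges to the corresponding ordered integral. The factorial bound of Sec. I then gives $W\to W(y)$. Applying this to long blocks on the left, and using Eq. (S1), gives $Y_0\to Y\in(0,\infty)$.

Comparing the actions on the vectors $e_Y$, which span a dense subspace, we find

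$$K_j=e^{-m'Q}e^{-W_{12}P}e^{-m''Q},\qquad m'=\frac{W_{22}-1}{W_{12}},\quad m''=\frac{W_{11}-1}{W_{12}}.$$

All three parameters have positive limits, and the two semigroups are norm continuous at positive parameters. Hence $K_j\to K(y)$ in norm, where $K(y)$ is compact and has a strictly positive kernel. The $K_j$ are contractions, so $(AB)^j=\langle K_j\rangle\to\langle K(y)\rangle$ in norm.

The same argument applies when the $m_k$ and $\rho_k$ are the increments of the two subordinators on a grid of mesh $y/j$. It gives

$$\big(e^{-y\bar\chi_1(Q)/j}e^{-y\bar\chi_2(P)/j}\big)^j\to\langle K(y)\rangle.$$

By Kato's product formula for nonnegative self-adjoint operators with a densely defined form sum [18], the strong limit of the left side is $e^{-yH}$.

Next, $T^j=B^{1/2}(AB)^{j-1}AB^{1/2}$. The self-adjoint contractions $A$ and $B^{1/2}$ tend strongly to $1$, and $e^{-yH}$ is compact. So $T^j$ has the same norm limit.

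Finally, $K_je_{Y_0}$ and $Y_0K_je_{Y_0}$ converge almost surely in $L^2$. Their norms have bounded second moments, by Eqs. (S5) and (S10). Their averages therefore converge. ∎

By the Perron–Frobenius theorem, $H$ has eigenvalues $E_0<E_1\le\cdots$ and real orthonormal eigenfunctions $\varphi_k$, with $\varphi_0>0$. Also $E_0>0$, because $\bar\chi_1(u)>0$ for $u>0$. Since $h(y+y')=e^{-y'H}h(y)$, and likewise for $h^Y$, the weights

$$w_k=2e^{2yE_k}\,(h^Y(y),\varphi_k)\,(\varphi_k,h(y))$$

do not depend on $y$. We have $w_0>0$. By Cauchy–Schwarz, $\sum_k|w_k|e^{-yE_k}<\infty$ for every $y>0$. Passing to the limit in Eqs. (S2) and (S3) gives

$$\Psi(y)=\frac12\sum_kw_ke^{-yE_k}=\Big\langle\frac1{W_{11}+W_{12}Y+(W_{21}+W_{22}Y)/Y'}\Big\rangle.\tag{S12}$$

Here $W=W(y)$, and $Y'$ is an independent copy of $Y$. As $y\to0$, $W$ tends to the identity, so $\Psi(0^+)=\langle Y'/(Y+Y')\rangle=1/2$.

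Equation (S12) gives $\Psi(y)\sim\frac12w_0e^{-yE_0}$ at large $y$. Since $\Psi$ is fixed by Eq. (S8), **$E_0$ and $w_0$ are the same for all good sequences.** Any limit that depends only on $\Psi$ can therefore be proved along good sequences, and then holds for all $\sigma\to0$.

**Lemma 4.** *The function $\gamma$ is real analytic for small $\sigma>0$. As $\sigma\to0$ we have $\gamma(\sigma)\sim E_0\sigma^\nu$, and this relation may be differentiated twice. Moreover,*

$$\ell\langle\Pi_x\rangle\to-\Psi'(y)\qquad\text{if }x/\ell\to y\in(0,\infty),\tag{S13}$$

$$\ell\,e^{x\gamma(\sigma)}\langle\Pi_x\rangle\to w_0E_0/2\qquad\text{if }x/\ell\to\infty.\tag{S14}$$

*Proof.* We work along a good sequence. By Lemma 3, $T^{\lceil\ell\rceil}\to e^{-H}$ in norm. Hence $\ell\gamma\to E_0$, the top eigenprojection of $T$ converges, and the second eigenvalue $e^{-\gamma_1}$ satisfies $\ell\gamma_1\to E_1$.

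From $\Pi_x=F_x-F_{x+1}$ and Eq. (S3),

$$\ell\langle\Pi_x\rangle=\big(B^{1/2}h^Y_j,\ \ell\,T^n(1-T)\,B^{1/2}h_j\big).$$

For Eq. (S13), take $j\sim n\sim x/3$. The function $\ell b^{n/\lceil\ell\rceil}(1-b^{1/\lceil\ell\rceil})$ tends to $-b^{y/3}\log b$ uniformly on $[0,1]$. So $\ell T^n(1-T)\to He^{-yH/3}$ in norm, and Eq. (S13) follows from Eq. (S12).

For Eq. (S14), take $j=\lceil\ell\rceil$. The top eigenvalue contributes

$$E_0e^{2E_0}(h^Y(1),\varphi_0)(\varphi_0,h(1))=w_0E_0/2$$

in the limit. Since $\ell\|T^j(1-T)\|\le1$, the rest of the spectrum contributes at most $Ce^{x\gamma-(n-j)\gamma_1}\le Ce^{-x(\gamma_1-\gamma)}$, which tends to zero.

For the derivatives, keep $q=q(\sigma)$ fixed, evaluate $A$ at frequency $\sigma\zeta$, and put $S(\zeta)=(AB)^{\lceil\ell\rceil}$. This family is analytic and bounded by one for $\mathrm{Re}\,\zeta>0$, so it is uniformly Lipschitz near $\zeta=1$. Also $S(1)\to e^{-H}$.

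By analytic perturbation theory, there is a fixed disc around $\zeta=1$ in which $S(\zeta)$ has a simple dominant eigenvalue, analytic and close to $e^{-E_0}$. For real $\zeta$ it equals $e^{-\lceil\ell\rceil\gamma(\sigma\zeta)}$, because $AB$ and $T$ have the same nonzero spectrum. Thus $\ell\gamma(\sigma\zeta)$ is analytic and uniformly bounded in the disc. It tends to $E_0\zeta^\nu$ for real $\zeta$, so its derivatives converge by Vitali's theorem. ∎

Equation (S14) is Eq. (8) of the main text. Lemma 4, Eq. (S4) and monotonicity also give $\gamma(s)\ge c_0\log(1+s^\nu)$ for all $s>0$. Since $\ell\log(1+b/\ell)$ increases with $\ell$,

$$\ell\gamma(\sigma\zeta)\ge c_0\Lambda\log(1+\zeta^\nu/\Lambda)\qquad(\zeta>0,\ \ell\ge\Lambda),\tag{S15}$$

with $c_0$ independent of $\Lambda$.

## V. Tail of the scaling function

The M-Wright function is continuous and nonnegative on $[0,\infty)$, and has the following properties [19]:

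$$\int_0^\infty e^{-st}t^{-\nu}M_\nu(y/t^\nu)\,dt=s^{\nu-1}e^{-ys^\nu},$$

$$M_\nu(y)\sim\frac{(\nu y)^\psi}{\sqrt{2\pi(1-\nu)}}\,e^{-\frac{1-\nu}{\nu}(\nu y)^{\delta+1}}\qquad(y\to\infty).\tag{S16}$$

Using any one good sequence, define for $z\neq0$

$$f(z)=\frac12\sum_kw_kE_k\,M_\nu(E_k|z|).\tag{S17}$$

Dumaz and Tóth found a series of this type for the true self-repelling motion [20]. The series converges absolutely and locally uniformly, because $\sum|w_k|e^{-yE_k}<\infty$ for all $y>0$. For the same reason, and because $E_1>E_0$, the terms with $k\ge1$ are together exponentially smaller than the first as $|z|\to\infty$. Equation (S16) then gives Eq. (4).

Now let $x/t^\nu\to z>0$ and $\sigma=1/t$. By Eq. (S13), for real $\zeta>0$,

$$\ell\sigma\,\hat p(x,\sigma\zeta)\to-\zeta^{\nu-1}\Psi'(z\zeta^\nu).$$

The right side is the Laplace transform of $t'\mapsto t'^{-\nu}f(z/t'^\nu)$. Since $|\hat p(x,s)|\le\hat p(x,\mathrm{Re}\,s)$, Vitali's theorem extends the convergence to $\mathrm{Re}\,\zeta>0$.

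Apply Eq. (S11) with $\theta=\pi/4$ and $j=\lfloor x/4\rfloor$, together with Eq. (S15). On the line $\zeta=1+i\omega$ the left side is then at most $C(1+|\omega|^\nu/\Lambda)^{-c_0z\Lambda}$. This is integrable if $\Lambda$ is large enough. Since $p$ is right-continuous in time, the inversion formula holds at every $t>0$. Dominated convergence gives

$$t^\nu p(x,t)=\frac1{2\pi}\int e^{1+i\omega}\,\ell\sigma\,\hat p(x,\sigma+i\sigma\omega)\,d\omega\to f(z).$$

In particular $f\ge0$. Termwise integration gives $\int_0^\infty dt\,e^{-t}\int_{y/t^\nu}^\infty f\,dz=\Psi(y)$. Letting $y\to0$ shows that $\int_0^\infty f\,dz=1/2$. So $f$ is a probability density, and it is the density of $Z$. This proves part (i).

## VI. The propagator beyond the scaling region

We first sharpen Eq. (S11). There is $c_1>0$ such that, for small $\sigma$ and all $\zeta\ge1$,

$$\gamma(\sigma\zeta)\ge\gamma(\sigma)(1+c_1\log\zeta).$$

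For large $\zeta$ this follows from Eq. (S15) with $\Lambda=1$. For bounded $\zeta$ it follows from $\gamma'(s)\sim\nu E_0s^{\nu-1}$.

Choose $\tan\theta=a_0\min(|\omega|,1)$, with $0<a_0\le1$. Then

$$\log(1+|\omega|\tan\theta)\ge\tfrac12a_0\log(1+\omega^2),\qquad1-\cos\theta\le a_0^2\log(1+\omega^2).$$

It follows that

$$\cos\theta\;\gamma(\sigma+\sigma|\omega|\tan\theta)\ge\gamma(\sigma)\big[1+(c_1a_0/4-a_0^2)\log(1+\omega^2)\big].$$

Fix $a_0<c_1/4$ and take $j=\lceil\ell\rceil$ in Eq. (S11). For small $\sigma$ and $x\ge10\ell$ we obtain

$$|\hat p(x,\sigma+i\sigma\omega)|\le C\sigma^{\nu-1}e^{-x\gamma(\sigma)}(1+\omega^2)^{-c_0x\sigma^\nu}.\tag{S18}$$

We now invert by exponential tilting, as in local limit theorems for large deviations [21]. Let $z=x/t^\nu\to\infty$ and $v=x/t\to0$. By Lemma 4, the equation $v\gamma'(\sigma)=1$ has a unique small solution $\sigma$. Put

$$I(v)=v\gamma(\sigma)-\sigma,\qquad N=\sigma t.$$

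Lemma 4 gives

$$I(v)\sim cv^{\delta+1},\qquad N\sim\nu E_0x\sigma^\nu\sim(\nu E_0z)^{\delta+1}\to\infty.$$

Let $t'$ be a random time with density $e^{-\sigma t'}p(x,t')/\hat p(x,\sigma)$, and let $\Xi=\sqrt N(t'/t-1)$. For fixed real $y$, Eq. (S14) and Taylor's formula give

$$\langle e^{-y\Xi}\rangle=e^{y\sqrt N}\,\frac{\hat p(x,\sigma+\sigma y/\sqrt N)}{\hat p(x,\sigma)}\to e^{(1-\nu)y^2/2}.$$

The linear terms cancel by the choice of $\sigma$, and the quadratic term uses $-\sigma\gamma''/\gamma'\to1-\nu$. Convergence of moment generating functions implies convergence in law, so $\Xi$ tends to a centered Gaussian of variance $1-\nu$.

By Eqs. (S14) and (S18), the modulus of its characteristic function is at most

$$C(1+y^2/N)^{-c_0N}\le C/(1+c_0y^2)$$

for large $N$. The density of $\Xi$ at zero therefore converges too:

$$\frac t{\sqrt N}\,\frac{e^{-\sigma t}p(x,t)}{\hat p(x,\sigma)}\to\frac1{\sqrt{2\pi(1-\nu)}}.$$

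Inserting Eq. (S14) gives

$$p(x,t)\sim\frac{w_0E_0}{2\sqrt{2\pi(1-\nu)}}\,t^{-\nu}N^{\nu-1/2}e^{-tI(x/t)}.\tag{S19}$$

Since $N^{\nu-1/2}\sim(\nu E_0z)^\psi$, this is Eq. (7). It holds along every sequence in the stated regime, hence uniformly. The next section identifies $I$ with the Legendre transform of $\varepsilon$.

## VII. Singularity of the cumulant generator

Let $\lambda\to0$ with $\lambda t^\nu\to\infty$. Define $\sigma$ by $\gamma(\sigma)=\lambda$, and put

$$N=\sigma t\to\infty,\qquad x_*=t/\gamma'(\sigma)\sim N/(\nu\lambda).$$

We split the sum defining $G$ into three ranges.

The terms with $x<N/(2\lambda)$, including all negative $x$, total at most $e^{N/2}$.

For $x>2x_*$, Laplace inversion with Eq. (S18) at frequency $2\sigma$ gives $p(x,t)\le C\sigma^\nu e^{2N-x\gamma(2\sigma)}$. Summing the geometric series bounds these terms by

$$C\exp\Big\{N\Big[2-\frac{2(2^\nu-1)}\nu+o(1)\Big]\Big\}=o(e^N),$$

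because $(2^\nu-1)/\nu>\log2>1/2$.

In the remaining range, Eq. (S19) holds uniformly, with a prefactor comparable to its value at $x_*$. The exponent $\lambda x-tI(x/t)$ is concave, with maximum $N$ at $x_*$. Its second derivative is $\gamma'^2/(x\gamma'')$, evaluated at the saddle point belonging to $x$. This is of order $-\lambda^2/N$ throughout the range, and is asymptotic to $-\nu^2\lambda^2/[(1-\nu)N]$ when $x\sim x_*$.

The Gaussian width is thus of order $\sqrt N/\lambda$, which is much larger than $1$ and much smaller than $x_*$. Laplace's method gives

$$G\sim\frac{w_0E_0\,t^{-\nu}N^{\nu-1/2}}{2\sqrt{2\pi(1-\nu)}}\cdot\frac{\sqrt{2\pi(1-\nu)N}}{\nu\lambda}\,e^N=\frac{w_0}{2\nu}\,\frac{E_0\sigma^\nu}{\gamma(\sigma)}\,e^{\sigma t}\sim\frac{w_0}{2\nu}\,e^{\sigma t}.$$

This holds along every admissible sequence. Hence there are $\lambda_0,N_0>0$ such that $|\log G-t\gamma^{-1}(\lambda)|\le C$ whenever $0<\lambda<\lambda_0$ and $\lambda t^\nu>N_0$. Letting $t\to\infty$ at fixed $\lambda$ shows that the SCGF exists, and that

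$$\varepsilon(\lambda)=\gamma^{-1}(|\lambda|)\qquad(|\lambda|<\lambda_0).$$

Equation (6) follows. Lemma 4 gives analyticity and Eq. (5). The function $I$ of Sec. VI is the Legendre transform of $\varepsilon$, which completes the proof of parts (ii) and (iii). ∎

## VIII. A criterion for scaling

Instead of the scaling hypothesis, suppose that for some $0<\nu<1$ and some choice of $q(\sigma)$, the functions $\chi_1,\chi_2$ converge as $\sigma\to0$ to unbounded limits that vanish at $0^+$. These limits are continuous and strictly increasing, so the solution of $\chi_1(1/u)=\chi_2(u)$ converges. The $q$ of Sec. III is then asymptotic to a constant multiple of the given one, and $\sigma^\nu L(\sigma)$ has a finite positive limit.

Every sequence is now good, with the same limit, so Eq. (S12) defines a single function $\Psi$. The scaling hypothesis was used only to obtain the bounds on $L$ and the uniqueness of $\Psi$. The rest of the proof therefore applies. In particular, the local limit of Sec. V together with $\int f=1$ shows that scaling holds.

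For the comb of the main text, take $q=\sqrt\sigma$ and $\nu=\alpha/2$. Substituting $l=l_x\sqrt\sigma$ in the average, we find

$$\chi_1(u)\to\alpha\int_0^\infty\big(1-e^{-u\tanh l}\big)\,l^{-1-\alpha}\,dl,\qquad\chi_2(u)\to\Gamma(1-\alpha)\,u^\alpha.$$

Both limits vanish at $0^+$ and are unbounded, so the criterion is met.
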